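\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\lex}{\le_{\mathrm{lex}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\begin{document}
\title[Real analytic nonexpansive maps for arbitrary norms]{Real analytic nonexpansive maps for arbitrary norms}
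\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47H09, 47H10; Secondary 46B04, 39A23, 46T20}
\keywords{Nonexpansive maps, real analytic maps, fixed points, recurrent points, contractive projections}

\begin{abstract}
We prove that a nonempty fixed point set of a real analytic nonexpansive map on a Banach space with the fixed point property is isometric to a Banach space. When the space is also reflexive, and in particular for every norm on $\mathbb{R}^n$, the isometry is the restriction of a contractive linear projection. In finite dimensions the whole set of recurrent points has the same structure, and the map acts on it as a linear isometry. We also give an entire $\infty$-norm nonexpansive map on $\mathbb{R}^3$ whose fixed point set is not a differentiable manifold. These results settle the three questions left open by Lins, who treated polyhedral norms.
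\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Bruck \cite{Bruck73}, the fixed points of a nonexpansive map on a reflexive space with the fixed point property form a nonexpansive retract. Nothing more can be said in general, since each nonexpansive retract is the fixed point set of its retraction. Real analytic maps are much more rigid. Lins proved that on a space with the fixed point property, a real analytic nonexpansive map with two fixed points has an unbounded set of them \cite[Theorem 5.3]{Lins23}. He later showed that for a polyhedral norm on $\R^n$, a nonempty fixed point set of such a map is isometric to an affine subspace, and that for a strictly convex norm it is an affine subspace \cite[Theorem 2.1 and Proposition 1.1]{Lins24}. He asked whether the isometry exists for other norms. We show that it exists for every norm on $\R^n$, and in every reflexive space with the fixed point property.

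Throughout, $X$ is a real Banach space, $B_{X^*}$ is the closed unit ball of its dual with the weak* topology, and
$$J(x) = \{\phi \in B_{X^*} : \phi(x) = \|x\|\}.$$
A map is \emph{nonexpansive} if it is 1-Lipschitz, and \emph{real analytic} if it is the sum of a convergent power series near each point. Real analytic maps are closed under composition \cite{Whittlesey65}. We write $\Fix(f)$ for the fixed point set of $f: X \to X$, and we call a set $C$ \emph{$f$-invariant} if $f(C) \subseteq C$.

Following Bruck, we say that a nonexpansive map $f$ with $\Fix(f) \ne \varnothing$ has the \emph{conditional fixed point property} if every nonempty closed bounded convex $f$-invariant set contains a fixed point. This is automatic if $X$ has the \emph{fixed point property}, meaning that every nonexpansive self-map of a nonempty closed bounded convex subset of $X$ has a fixed point. Finite dimensional spaces have that property by Brouwer's theorem. A recent preprint \cite[Theorem 1.1]{OpenAI26} proves that all reflexive spaces have it. Granting that result, our main theorem holds in every reflexive space with no further hypothesis. None of our proofs uses \cite{OpenAI26}.

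Some hypothesis of this kind is needed. Without one, the fixed point set can be an interval, a pair of points, or a Cantor set.

\begin{proposition} \label{prop:c0}
Every nonempty closed set $A \subseteq \R$ is isometric to the fixed point set of a real analytic nonexpansive map on $c_0$.
\end{proposition}

\begin{proof}
Let $d(t) = \dist(t,A)$, and for $n \ge 1$ put $\epsilon_n = e^{-n^3}$ and
$$a_n(z) = \frac{n}{\sqrt{2\pi}} \int_\R d(r)\, e^{-n^2 (z-r)^2/2} \, dr.$$
On $\R$, the function $a_n$ is 1-Lipschitz and $|a_n - d| \le 1/n$. It is also entire, with $|a_n(t+i\tau)| \le e^{n^2\tau^2/2}(d(t)+1)$. Hence $z \mapsto (\epsilon_n a_n(z))_n$ is an entire function with values in complex $c_0$. Write the points of $c_0$ as pairs $(t,y) \in \R \times c_0$, and define
$$f(t,y) = \big(t, \, ((1-\epsilon_n) y_n + \epsilon_n a_n(t))_{n \ge 1} \big).$$
This map is real analytic and nonexpansive. It fixes $(t,y)$ exactly when $y_n = a_n(t)$ for all $n$, and this sequence lies in $c_0$ exactly when $t \in A$. Since each $a_n$ is 1-Lipschitz, $(t,y) \mapsto t$ is an isometry from $\Fix(f)$ onto $A$.
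\end{proof}

The main theorem is proved in section \ref{sec:main}. The argument in \cite{Lins24} finds linear functionals preserved by $f$ by passing to minimal faces of the dual ball, and it depends on the dual ball being a polytope. We keep the idea of looking for preserved functionals, but we obtain them from an inequality in the lexicographic order, Lemma \ref{lem:lex}, which is valid for every norm.

Section \ref{sec:periodic} concerns iteration. Lins showed that for the 1-norm and the $\infty$-norm, the periods of real analytic nonexpansive maps are periods of linear nonexpansive maps \cite[Theorem 3.1]{Lins24}. For strictly convex norms, reductions to linear dynamics that do not need analyticity were found by Lemmens and van Gaans \cite{LvG09} and, for flows, by Duvall and Sontag \cite{DuSo24}. We prove that for every norm on $\R^n$, the bounded orbits of a real analytic nonexpansive map are asymptotic to an isometric copy of a linear system. This includes orbits that do not approach a periodic orbit.

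In section \ref{sec:smooth} we give negative answers to \cite[Questions 4.1 and 4.2]{Lins24}, which ask whether the fixed point set is a differentiable manifold and whether it is a differentiable nonexpansive retract. We also show that the counterexample has the least possible dimension.

\section{Main Result} \label{sec:main}

A \emph{retraction} onto $F \subseteq X$ is a map $R: X \to F$ that is the identity on $F$, and a \emph{projection} is a linear retraction. If $X$ is finite dimensional and $f$ is nonexpansive with a fixed point, then by Ishikawa's theorem \cite{Ishikawa76} the limit
\begin{equation} \label{eq:retract}
R(x) = \lim_{m \to \infty} (\tfrac12 f + \tfrac12 \id)^m(x)
\end{equation}
exists for all $x$ and defines a nonexpansive retraction onto $\Fix(f)$.

\begin{theorem} \label{thm:main}
Let $X$ be a Banach space, let $f: X \to X$ be nonexpansive and real analytic, and let $x_0 \in \Fix(f)$. Assume that $f$ has the conditional fixed point property.
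\begin{enumerate}[\normalfont(i)]
\item \label{item:banach} $\Fix(f)$ is isometric to a Banach space.
\item \label{item:reflexive} If $X$ is reflexive, then there is a nonexpansive projection $P$ on $X$ that maps $\Fix(f)$ isometrically onto $W = P(X)$. There is also a nonexpansive retraction $R$ onto $\Fix(f)$ that maps $x_0 + W$ isometrically onto $\Fix(f)$.
\item \label{item:finite} If $X$ is finite dimensional, then the assumption is automatic, and in \ref{item:reflexive} one can take $R$ to be the retraction \eqref{eq:retract}.
\end{enumerate}
\end{theorem}

We start with two lemmas about real valued functions. The first does not involve analyticity. It is a form of the Hahn--Banach theorem, and it is related to the lemma on 1-Lipschitz functions that underlies Figiel's theorem \cite{Figiel68}.

\begin{lemma} \label{lem:squeeze}
Let $V$ be a subspace of $X$, let $\phi \in B_{X^*}$, and let $E$ be the set of $\psi \in B_{X^*}$ that agree with $\phi$ on $V$. If $h: X \to \R$ is 1-Lipschitz and $h = \phi$ on $a + V$, then for every $u \in X$,
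$$\min_{\psi \in E} \psi(u-a) \le h(u) - \phi(a) \le \max_{\psi \in E} \psi(u-a).$$
\end{lemma}

\begin{proof}
The function $p(x) = \inf_{b \in V} (\|x-b\| + \phi(b))$ is sublinear, it satisfies $\phi \le p \le \|\cdot\|$, and it equals $\phi$ on $V$. For each $b \in V$,
$$h(u) \le h(a+b) + \|u-a-b\| = \phi(a) + \phi(b) + \|u-a-b\|,$$
so $h(u) - \phi(a) \le p(u-a)$. The Hahn--Banach theorem gives a linear $\psi \le p$ with $\psi(u-a) = p(u-a)$, and every linear $\psi \le p$ belongs to $E$. This proves the upper bound. Applying it to $-h$ and $-\phi$ gives the lower bound.
\end{proof}

Let $\lex$ denote the lexicographic order on $\R^k$. For a tuple $v = (v_1, \ldots, v_k)$ of vectors in $X$, the compact set
$$\{(\psi(v_1), \ldots, \psi(v_k)) : \psi \in B_{X^*}\}$$
has a lexicographically largest element, which we call $\lambda(v)$. Let $E(v)$ be the set of $\psi \in B_{X^*}$ that attain it. Then $\varnothing \ne E(v) \subseteq J(v_1)$. On the span of the $v_i$, the elements of $E(v)$ all coincide with a lexicographic derivative of the norm in the sense of Nesterov \cite{Nesterov05}.

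The next lemma is the key step. For $k = 1$ it is essentially the analytic continuation argument of \cite[Lemma 2.4]{Lins24}.

\begin{lemma} \label{lem:lex}
Let $h: X \to \R$ be 1-Lipschitz with $h(0) = 0$, and suppose that the restriction of $h$ to every line is real analytic. Then for every $v = (v_1, \ldots, v_k)$,
$$(h(v_1), \ldots, h(v_k)) \lex \lambda(v).$$
If equality holds, then $h = \phi$ on $\spn\{v_1, \ldots, v_k\}$ for every $\phi \in E(v)$.
\end{lemma}

\begin{proof}
Fix $\phi \in E(v)$. Let $V_0 = \{0\}$ and $V_j = \spn\{v_1, \ldots, v_j\}$, and let $E_j$ be the set of $\psi \in B_{X^*}$ that agree with $\phi$ on $V_j$. By the definition of $\lambda(v)$, we have $\psi(v_{j+1}) \le \phi(v_{j+1})$ for $\psi \in E_j$ and $j < k$. Therefore
\begin{equation} \label{eq:halfspace}
\max_{\psi \in E_j} \psi(b + t v_{j+1}) = \phi(b + t v_{j+1}) \qquad (b \in V_j, \ t \ge 0).
\end{equation}

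Suppose that $j < k$ and $h = \phi$ on $V_j$, and put $w = v_{j+1}$. We will show that $h(w) \le \phi(w)$, and that equality forces $h = \phi$ on $V_{j+1}$. Since $h = \phi$ on $V_0$, the lemma then follows by induction on $j$.

Lemma \ref{lem:squeeze} with $a = 0$, together with \eqref{eq:halfspace}, gives
\begin{equation} \label{eq:upper}
h \le \phi \quad \text{on } H = \{b + tw : b \in V_j, \ t \ge 0\}.
\end{equation}
In particular $h(w) \le \phi(w)$. Assume now that $h(w) = \phi(w)$. We prove by a second induction that $h = \phi$ on $w + V_i$ for $0 \le i \le j+1$. The case $i = 0$ is our assumption. Suppose that it holds for some $i \le j$. Let $b \in V_i$ and $0 \le t \le 1$, and put $u = w + b - t v_{i+1}$. Lemma \ref{lem:squeeze} with $a = w$ and $V = V_i$, followed by \eqref{eq:halfspace}, gives
$$h(u) \ge \phi(w) - \max_{\psi \in E_i} \psi(-b + t v_{i+1}) = \phi(u).$$
On the other hand $u \in H$, because $v_{i+1} \in V_j$ when $i < j$, and $u = b + (1-t)w$ when $i = j$. So $h(u) = \phi(u)$ by \eqref{eq:upper}. The real analytic function $t \mapsto (h - \phi)(w + b - t v_{i+1})$ thus vanishes on $[0,1]$, and hence on $\R$. As $b \in V_i$ was arbitrary, $h = \phi$ on $w + V_{i+1}$. This completes the second induction, and $w + V_{j+1} = V_{j+1}$.
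\end{proof}

In the next two lemmas, $f: X \to X$ is nonexpansive and real analytic. As in \cite{Lins24}, for $E \subseteq B_{X^*}$ we write $L_E$ for the subspace on which all elements of $E$ agree.

\begin{lemma} \label{lem:invariant}
Let $x_0, \ldots, x_k \in \Fix(f)$ and $E = E(x_1 - x_0, \ldots, x_k - x_0)$. Then $x_0 + L_E$ is $f$-invariant and contains $x_0, \ldots, x_k$, and $\phi \circ f = \phi$ on $x_0 + L_E$ for every $\phi \in E$.
\end{lemma}

\begin{proof}
Let $v_i = x_i - x_0$ and $V = \spn\{v_1, \ldots, v_k\}$, and take $\phi \in E$. Then $E$ is precisely the set of $\psi \in B_{X^*}$ that agree with $\phi$ on $V$, so $V \subseteq L_E$. The function $h(u) = \phi(f(x_0+u) - x_0)$ satisfies the hypotheses of Lemma \ref{lem:lex}, and $h(v_i) = \phi(v_i)$ for all $i$. Hence $h = \phi$ on $V$. For $u \in L_E$, the two bounds in Lemma \ref{lem:squeeze} with $a = 0$ coincide, so
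$$\phi(f(x_0+u) - x_0) = \phi(u).$$
The right side does not depend on $\phi \in E$, and therefore $f(x_0+u) \in x_0 + L_E$.
\end{proof}

We say that $\cE \subseteq B_{X^*}$ \emph{norms} a set $F \subseteq X$ if $\cE \cap J(x-y) \ne \varnothing$ for all $x, y \in F$.

\begin{lemma} \label{lem:norming}
If $f(0) = 0$, then there is a closed $f$-invariant subspace $Y \supseteq \Fix(f)$ such that $\{\phi \in B_{X^*} : \phi \circ f = \phi \text{ on } Y\}$ norms $\Fix(f)$.
\end{lemma}

\begin{proof}
For a finite set $S \subseteq \Fix(f)$, let $Y_S$ be the smallest $f$-invariant linear subspace containing $S$. These subspaces increase with $S$. Let $Y$ be the closure of their union. It is a closed $f$-invariant subspace containing $\Fix(f)$.

Fix $x, y \in \Fix(f)$, and consider the compact sets
$$K_S = \{\phi \in J(x-y) : \phi \circ f = \phi \text{ on } Y_S\}.$$
Apply Lemma \ref{lem:invariant} to the list of fixed points that begins $y, x, 0$ and continues with the elements of $S$. The resulting set $y + L_E$ contains $0$, so it is an $f$-invariant linear subspace, and it contains $Y_S$. Since $E \subseteq J(x-y)$, we get $E \subseteq K_S$. The sets $K_S$ are thus nonempty, and they decrease with $S$, so they have a common element $\phi$. By continuity, $\phi \circ f = \phi$ on $Y$.
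\end{proof}

The following lemma turns a norming family of preserved functionals into a linear structure. The averaging in part (b) is the method of Lindenstrauss \cite{Lindenstrauss64}; see \cite[Chapter 7]{BeLi}.

\begin{lemma} \label{lem:linearize}
Let $Y$ be a closed subspace of $X$, let $F \subseteq Y$ be closed and nonempty, and let $\cE \subseteq B_{X^*}$ norm $F$. Suppose that $R: X \to F$ satisfies $\phi \circ R = \phi$ on $Y$ for all $\phi \in \cE$.
\begin{enumerate}[\normalfont(a)]
\item $F$ is isometric to a Banach space.
\item If $X$ is reflexive and $R$ is nonexpansive, then there is a nonexpansive projection $P$ on $X$ that maps $F$ isometrically onto $W = P(X)$, and $R|_W$ is the inverse of $P|_F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $\pi: Y \to \ell_\infty(\cE)$ by $\pi(u) = (\phi(u))_{\phi \in \cE}$, and let $Z = \pi(Y)$. The map $\pi$ is linear and nonexpansive, and it is isometric on $F$ because $\cE$ norms $F$. Since $\pi \circ R = \pi$ on $Y$, we have $\pi(F) = Z$. As $F$ is complete, $Z$ is a Banach space. This proves (a).

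For (b), recall that every abelian group $G$ has a translation invariant mean $M$ on $\ell_\infty(G)$. Since $X$ is reflexive, a bounded function $g: G \to X$ has a mean $M_{y \in G}[g(y)] \in X$, at which each $\psi \in X^*$ takes the value $M(\psi \circ g)$. This mean is linear in $g$, is translation invariant, and lies in the closed convex hull of $g(G)$. Consequently, if $G$ is a normed space and $g: G \to X$ is nonexpansive, then
$$(Dg)(z) = M_{y \in G}[g(y+z) - g(y)]$$
is additive in $z$ and satisfies $\|(Dg)(z)\| \le \|z\|$. So $Dg$ is a nonexpansive linear map.

Let $s: Z \to F$ be the inverse of $\pi|_F$, and let $\sigma = Ds$. Each difference $s(y+z) - s(y)$ lies in the closed convex set $\{u \in Y : \pi(u) = z\}$, so $\sigma(Z) \subseteq Y$ and $\pi \circ \sigma = \id$. Thus $\sigma$ is a linear isometry onto a closed subspace $W \subseteq Y$. The map $A = \sigma \circ \pi$ is a nonexpansive projection of $Y$ onto $W$, and it maps $F$ isometrically onto $W$.

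It remains to extend $A$ to $X$. The map $g = A \circ R: X \to W$ is nonexpansive and equals $A$ on $Y$. In particular $\|g(x+y) - Ay\| \le \|x\|$ for $y \in Y$, so we may define
$$g_1(x) = M_{y \in Y}[g(x+y) - Ay].$$
Then $g_1: X \to W$ is nonexpansive, and invariance of the mean gives $g_1(x+y) = g_1(x) + Ay$ for $x \in X$ and $y \in Y$. Hence $P = Dg_1$ is a nonexpansive linear map from $X$ into $W$ that equals $A$ on $Y$. It is therefore a projection onto $W$. Finally, $P(R(w)) = g(w) = Aw = w$ for $w \in W$.
\end{proof}

The last lemma is due to Bruck \cite{Bruck73}. We recall his argument because we need the invariance property of the retraction.

\begin{lemma} \label{lem:bruck}
Let $X$ be reflexive, and let $f: X \to X$ be nonexpansive with $f(0) = 0$ and with the conditional fixed point property. Then there is a nonexpansive retraction onto $\Fix(f)$ that leaves every closed convex $f$-invariant set invariant.
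\end{lemma}

\begin{proof}
Let $\cN$ be the set of nonexpansive maps on $X$ that leave every closed convex $f$-invariant set invariant. Its elements fix every point of $\Fix(f)$. It contains $f$, it is convex and closed under composition, and by Tychonoff's theorem it is compact for pointwise weak convergence. Write $g \preceq g'$ if $\|g(x) - g(y)\| \le \|g'(x) - g'(y)\|$ for all $x, y$. The sets $\{g \in \cN : g \preceq g'\}$ are closed, so compactness and Zorn's lemma provide $R \in \cN$ such that $g \in \cN$ and $g \preceq R$ imply $R \preceq g$.

For $x \in X$, the set $\{g(R(x)) : g \in \cN\}$ is weakly compact, convex and $f$-invariant, so it contains a fixed point $y = g(R(x))$ of $f$. Since $g \circ R \preceq R$, we also have $R \preceq g \circ R$, and therefore
$$\|R(x) - y\| = \|R(x) - R(y)\| \le \|g(R(x)) - g(R(y))\| = 0.$$
So $R(x) \in \Fix(f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
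After conjugating by a translation, we may take $x_0 = 0$. Let $Y$ be the subspace from Lemma \ref{lem:norming}, and let $\cE = \{\phi \in B_{X^*} : \phi \circ f = \phi \text{ on } Y\}$. For $u \in Y$, the set
$$C_u = \{w \in Y : \|w\| \le \|u\| \text{ and } \phi(w) = \phi(u) \text{ for all } \phi \in \cE\}$$
contains $u$ and is closed, bounded, convex and $f$-invariant. So it contains a fixed point. Choose any map $R: X \to \Fix(f)$ with $R(u) \in C_u$ for all $u \in Y$. Lemma \ref{lem:linearize}(a) with $F = \Fix(f)$ gives \ref{item:banach}.

If $X$ is reflexive, the retraction from Lemma \ref{lem:bruck} is a nonexpansive choice of $R$, and Lemma \ref{lem:linearize}(b) gives \ref{item:reflexive}. If $X$ is finite dimensional, the retraction \eqref{eq:retract} also leaves each $C_u$ invariant, which gives \ref{item:finite}.
\end{proof}

\begin{remark}
The proof uses only that $t \mapsto \phi(f(x+tv))$ is real analytic for all $\phi \in X^*$ and $x, v \in X$. Also, the set $x_0 + L_E$ in Lemma \ref{lem:invariant} depends on the points $x_i$ but not on $f$. So the same proof gives \ref{item:banach} and \ref{item:reflexive} for a nonempty common fixed point set of any family of real analytic nonexpansive maps, provided that every nonempty closed bounded convex set invariant under the family contains a common fixed point.
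\end{remark}

\begin{remark} \label{rem:separable}
A separable Banach space that embeds isometrically in $X$ also embeds linearly and isometrically, by a theorem of Godefroy and Kalton \cite{GoKa03}. So in \ref{item:banach}, a separable fixed point set is isometric to a closed subspace of $X$ even when $X$ is not reflexive.
\end{remark}

\begin{remark}
In finite dimensions, \ref{item:reflexive} describes fixed point sets completely up to uniform approximation. Suppose that a nonexpansive projection $P$ maps a set $F$ isometrically onto $W = P(X)$, with inverse $s$. The convolutions $s_\epsilon$ of $s$ with centered Gaussians on $W$ are real analytic and nonexpansive, they satisfy $P \circ s_\epsilon = \id$, and they converge uniformly to $s$ as the variance tends to $0$. Hence $F$ is the limit, in the Hausdorff distance, of the sets $\Fix(s_\epsilon \circ P) = s_\epsilon(W)$.
\end{remark}

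\section{Recurrent and periodic points} \label{sec:periodic}

Let $\Omega(f)$ be the set of all subsequential limits of orbits $(f^m(x))_m$, $x \in X$. When $f$ is nonexpansive with relatively compact orbits, Lemma \ref{lem:idempotent} below shows that $\Omega(f)$ is the set of \emph{recurrent} points, those that are subsequential limits of their own orbits. For a general norm these points need not be periodic, so Theorem \ref{thm:main} cannot be applied to an iterate of $f$ to describe them. Their structure is nevertheless the same.

\begin{theorem} \label{thm:recurrent}
Let $X$ be reflexive, and let $f: X \to X$ be nonexpansive and real analytic with $\Fix(f) \ne \varnothing$. Suppose that all orbits of $f$ are relatively compact, as is automatic in finite dimensions. Then there are a nonexpansive projection $P$ on $X$ with range $W$, a surjective linear isometry $T$ of $W$, and a nonexpansive map $\rho: X \to W$ such that:
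\begin{enumerate}[\normalfont(i)]
\item there is an isometry $s$ from $W$ onto $\Omega(f)$ with $f \circ s = s \circ T$;
\item $\|f^m(x) - s(T^m \rho(x))\| \to 0$ as $m \to \infty$, for every $x \in X$.
\end{enumerate}
\end{theorem}

The following facts are standard and do not need analyticity.

\begin{lemma} \label{lem:idempotent}
Let $f: X \to X$ be nonexpansive with relatively compact orbits. There is a net of integers $m_\alpha \to \infty$ such that $f^{m_\alpha}$ converges pointwise in norm to a nonexpansive retraction $R$ onto $\Omega(f)$. The map $f$ restricts to a surjective isometry of $\Omega(f)$, and $\|f^m(x) - f^m(R(x))\| \to 0$ for every $x \in X$.
\end{lemma}

\begin{proof}
The cluster points of $(f^m)$ for pointwise norm convergence form a nonempty compact set. Composition of nonexpansive maps is continuous in this topology, so this set is a compact semigroup, and it contains an idempotent $R = \lim f^{m_\alpha}$ \cite[Lemma 1]{Ellis58}. The set $F = R(X) = \Fix(R)$ is closed, and it is $f$-invariant because $R$ commutes with $f$. Each point of $F$ is recurrent. The sequence $\|f^m(x) - f^m(R(x))\|$ is nonincreasing and tends to $\|R(x) - R(R(x))\| = 0$ along the net, so it tends to $0$. Hence $\Omega(f) = F$.

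For $x, y \in F$ we have $\|x - y\| = \lim \|f^{m_\alpha}(x) - f^{m_\alpha}(y)\| \le \|f(x) - f(y)\|$. So $f$ is isometric on $F$, and $f(F)$ is closed. It contains $x = \lim f^{m_\alpha}(x)$ for each $x \in F$.
\end{proof}

\begin{lemma} \label{lem:recurrent}
In Lemma \ref{lem:idempotent}, suppose that $f$ is also real analytic. For any $x_0, \ldots, x_k \in \Omega(f)$, there is $\psi \in J(x_1 - x_0)$ such that $\psi \circ R = \psi$ on the affine hull of $x_0, \ldots, x_k$.
\end{lemma}

\begin{proof}
Give $\Omega(f)^{k+1}$ the maximum metric $d$, and let $g = f \times \cdots \times f$, which is a surjective isometry of this space. Let $K$ be the closure of the forward orbit of $\bx = (x_0, \ldots, x_k)$. It is compact. Since $\bx = \lim g^{m_\alpha}(\bx)$, the forward orbit of each $g^m(\bx)$ is dense in $K$, and $g(K) = K$.

For $\by = (y_0, \ldots, y_k) \in K$, put $\Delta \by = (y_1 - y_0, \ldots, y_k - y_0)$ and $\Lambda(\by) = \lambda(\Delta \by)$. Choosing $\phi \in E(\Delta g(\by))$ and applying Lemma \ref{lem:lex} to $u \mapsto \phi(f(y_0+u) - f(y_0))$ gives
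\begin{equation} \label{eq:monotone}
\Lambda(g(\by)) \lex \Lambda(\by).
\end{equation}
The function $\Lambda$ need not be continuous. However, $(\by, \phi) \mapsto (\phi(y_i - y_0))_{i=1}^k$ is continuous on the compact set $K \times B_{X^*}$. Therefore $\Lambda$ has a lexicographic maximum on $K$, and the set $K^*$ where it is attained is closed. By \eqref{eq:monotone}, $g^{-1}(K^*) \subseteq K^*$. Fix $\by \in K^*$ and $m \ge 0$. For suitable $n \ge 0$, the distance
$$d(g^m(\bx), g^{-n}(\by)) = d(g^{m+n}(\bx), \by)$$
is arbitrarily small, so $g^m(\bx) \in K^*$. Thus $\Lambda(g^m(\bx)) = \Lambda(\bx)$ for all $m \ge 0$.

Choose $\phi_m \in E(\Delta g^m(\bx))$ for each $m \ge 0$, and let $V$ be the span of the vectors $x_i - x_0$. The equality case of Lemma \ref{lem:lex} now applies to the real analytic function $u \mapsto \phi_m(f^m(x_0+u) - f^m(x_0))$ and the tuple $\Delta \bx$. It gives
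$$\phi_m(f^m(x_0+u) - f^m(x_0)) = \phi_0(u) \qquad (u \in V).$$
Passing to a subnet, we may assume that $\phi_{m_\alpha} \to \psi$ in $B_{X^*}$. Then
$$\psi(R(x_0+u) - x_0) = \phi_0(u) \qquad (u \in V).$$
Taking $u = x_i - x_0$ shows that $\psi = \phi_0$ on $V$. Hence $\psi \in J(x_1 - x_0)$, and $\psi \circ R = \psi$ on $x_0 + V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:recurrent}]
We may assume that $f(0) = 0$. Let $R$ be the retraction from Lemma \ref{lem:idempotent}, let $Y$ be the closed linear span of $\Omega(f)$, and let
$$\cE = \{\psi \in B_{X^*} : \psi \circ R = \psi \text{ on } Y\}.$$
Fix $x, y \in \Omega(f)$. For each finite $S \subseteq \Omega(f)$, the set of $\psi \in J(x-y)$ with $\psi \circ R = \psi$ on $\spn S$ is compact. It is nonempty by Lemma \ref{lem:recurrent}, applied to $y, x, 0$ followed by the elements of $S$. These sets decrease with $S$, so they have a common element, which lies in $\cE$ by continuity. Thus $\cE$ norms $\Omega(f)$.

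Lemma \ref{lem:linearize}(b) gives a nonexpansive projection $P$ that maps $\Omega(f)$ isometrically onto $W = P(X)$, with inverse $s = R|_W$. The map $T = P \circ f \circ s$ is a surjective isometry of $W$ that fixes $0$, so it is linear by the Mazur--Ulam theorem. Clearly $f \circ s = s \circ T$. With $\rho = P \circ R$ we have $f^m(R(x)) = s(T^m \rho(x))$, and (ii) follows from Lemma \ref{lem:idempotent}.
\end{proof}

A subspace of $X$ is \emph{1-complemented} if it is the range of a nonexpansive projection. Part (ii) of the next corollary goes back to Lyubich \cite{Lyubich70} for linear maps. Lemmens and van Gaans \cite{LvG09} proved it for all nonexpansive maps when $X$ is strictly convex.

\begin{corollary} \label{cor:periods}
Let $X$ be any finite dimensional normed space.
\begin{enumerate}[\normalfont(i)]
\item The minimal periods of periodic points of real analytic nonexpansive maps on $X$ are exactly the minimal periods of periodic points of linear nonexpansive maps on $X$.
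\item Every bounded orbit of every real analytic nonexpansive map on $X$ converges to a periodic orbit if and only if $X$ has no 1-complemented Euclidean plane.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $f$ be real analytic and nonexpansive, and suppose that the orbit of $x$ is bounded. For large $r$, the set $\{y : \limsup_m \|y - f^m(x)\| \le r\}$ is nonempty, compact, convex and $f$-invariant. So $f$ has a fixed point, and Theorem \ref{thm:recurrent} applies. The periodic points of $f$ lie in $\Omega(f)$, so they correspond under $s$ to periodic points of the linear nonexpansive map $TP$, with the same periods. Since linear maps are real analytic, this proves (i).

If $T$ has finite order $q$, then $f^{mq}(x) \to s(\rho(x))$ for every $x$, and this limit is periodic. Suppose that $T$ has infinite order. We recall the linear argument that produces a Euclidean plane. The closure of the group generated by $T$ is an infinite compact Lie group, so it contains a nontrivial $2\pi$-periodic one-parameter group $(U_\theta)$ of isometries of $W$. The complexification of $W$ splits into subspaces on which $U_\theta = e^{in\theta}$ for integers $n$. Let $N \ge 1$ be the largest $|n|$ that occurs. Then
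$$Q = \frac{1}{2N} \sum_{j=0}^{2N-1} (-1)^j U_{\pi j/N}$$
is a nonexpansive projection of $W$ onto the real subspace $W'$ corresponding to $n = \pm N$. Letting $e^{i\theta}$ act as $U_{\theta/N}$ makes $W'$ a complex normed space. A complex line in $W'$ is a Euclidean plane, and the complex Hahn--Banach theorem gives a nonexpansive projection of $W'$ onto it. Composing with $QP$ shows that this plane is 1-complemented in $X$.

Conversely, a nonexpansive projection onto a Euclidean plane, followed by an irrational rotation of that plane, has bounded orbits that do not converge to periodic orbits.
\end{proof}

For the 1-norm and the $\infty$-norm, applying \cite[Theorem 2.1]{LvG03} to the linear map $TP$ recovers \cite[Theorem 3.1]{Lins24}.

\section{Smoothness} \label{sec:smooth}

In finite dimensions, Theorem \ref{thm:main} presents $\Fix(f)$ as a Lipschitz graph over $W$. This graph need not have a tangent plane at every point, even for a polyhedral norm.

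\begin{proposition} \label{prop:cone}
Let $\eta(t) = t - \sin t$. The entire map
$$f(x,y,z) = \Big(x, \ y, \ z - \tfrac16 \big(\eta(z-x) + \eta(z-y) + \eta(z)\big)\Big)$$
is nonexpansive on $\R^3$ with the $\infty$-norm, and $\Fix(f)$ is not a differentiable submanifold of $\R^3$. No retraction onto $\Fix(f)$, nonexpansive or not, is differentiable at $0$.
\end{proposition}

\begin{proof}
Since $0 \le \eta' \le 2$, the partial derivatives of the third component of $f$ are nonnegative, and their sum is $1 - \eta'(z)/6 \le 1$. So $f$ is nonexpansive. The function $\eta$ is odd, strictly increasing and onto. Hence $\Fix(f)$ is the graph of the function $z = \zeta(x,y)$ determined by
$$\eta(z-x) + \eta(z-y) + \eta(z) = 0,$$
and $|\zeta(x,y)| \le \max(|x|,|y|)$.

Because $\eta(t) = t^3/6 + O(t^5)$, every limit point of the bounded quotient $\zeta(tx,ty)/t$ as $t \to 0$ is a real root of
$$(z-x)^3 + (z-y)^3 + z^3 = 0.$$
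There is only one such root, so the curve $t \mapsto (tx, ty, \zeta(tx,ty))$ in $\Fix(f)$ is differentiable at $t = 0$. With $a = 1/(1+2^{1/3})$, the choices $(x,y) = (1,0)$, $(0,1)$ and $(1,1)$ give the velocities
$$(1,0,a), \qquad (0,1,a), \qquad (1,1,2^{1/3}a).$$
These vectors are linearly independent, so the surface $\Fix(f)$ has no tangent plane at $0$.

A retraction $R$ onto $\Fix(f)$ fixes the three curves. If it were differentiable at $0$, its derivative would be the identity, and $\|R(0,0,t) - (0,0,t)\| = o(t)$. But the bound on $\zeta$ shows that $(0,0,t)$ has distance at least $|t|/2$ from $\Fix(f)$.
\end{proof}

Along lines, on the other hand, the graph is always smooth to first order.

\begin{proposition} \label{prop:lines}
In Theorem \ref{thm:main}, let $X$ be finite dimensional and let $s: W \to \Fix(f)$ be the inverse of $P|_{\Fix(f)}$. The restriction of $s$ to every line in $W$ is $C^1$. In particular, $\Fix(f)$ is a $C^1$ submanifold whenever $\dim X \le 2$.
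\end{proposition}

\begin{proof}
Let $c(\tau) = s(w + \tau e)$, where $w, e \in W$ and $\|e\| = 1$. It is enough to show that $c$ is $C^1$ near $0$. The set
$$\Gamma = c(\R) = \{x \in X : f(x) = x, \ Px \in w + \R e\}$$
is the common zero set of finitely many real analytic functions, and $c(0)$ is not isolated in it. The curve selection lemma for semianalytic sets \cite{Lojasiewicz65} gives a real analytic curve $\gamma$, defined near $0$, with $\gamma(0) = c(0)$ and $\gamma(t) \in \Gamma \setminus \{c(0)\}$ for small $t > 0$. By the identity theorem, $\gamma(t) \in \Gamma$ for small negative $t$ as well. So $\gamma = c \circ \theta$, where $\theta$ is the nonconstant real analytic function defined by $P\gamma(t) = w + \theta(t) e$.

Among all such curves, choose one for which the order $m$ of the zero of $\theta$ at $0$ is least. After an analytic change of parameter, $\theta(t) = \pm t^m$. If $m$ were even, then $\gamma$ would be an even function, and $\gamma(t) = \gamma_1(t^2)$ would define a curve $\gamma_1$ of the same kind with order $m/2$. So $m$ is odd, and we may take $\theta(t) = t^m$. Since $c$ is an isometry, $\|\gamma(t) - \gamma(0)\| = |t|^m$, and therefore $\gamma(t) = c(0) + \sum_{j \ge m} b_j t^j$ for some $b_j \in X$. Using the real $m$-th root,
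$$c(\tau) = c(0) + \sum_{j \ge m} b_j \tau^{j/m},$$
which is $C^1$ near $0$.

If $\dim X \le 2$, then $\Fix(f)$ is a point, or all of $X$, or a curve $c(\R)$ with $Pc' = e \ne 0$.
\end{proof}

\begin{remark}
One cannot replace $C^1$ by $C^2$. Write $\xi = \tanh x$ and $\omega = \tanh y$, and let
$$G(x,y) = y - \omega + \tfrac19 \xi^4 \omega - \tfrac{1}{90} \xi^5.$$
Then $G_y = \omega^2 + \tfrac19 \xi^4(1-\omega^2)$, and
$$|G_x| \le \tfrac49 \xi^2 |\omega| + \tfrac{1}{18}\xi^4 \le \tfrac89 \omega^2 + \tfrac19 \xi^4 \le G_y \le 1.$$
So $f(x,y) = (x, y - G(x,y))$ is real analytic and $\infty$-norm nonexpansive on $\R^2$. Since $G(x, bx^{5/3}) = (b^3/3 - 1/90)x^5 + o(x^5)$, its curve of fixed points satisfies $y \sim 30^{-1/3} x^{5/3}$ at the origin.
\end{remark}

\section{Open Questions}

Lemma \ref{lem:lex} uses entire lines, so our method says nothing about maps that are defined only on part of the space.

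\begin{question}
Let $C$ be an open convex subset of a finite dimensional normed space, and let $f: C \to C$ be nonexpansive and real analytic. Is $\Fix(f)$ isometric to a convex subset of a normed space?
\end{question}

Theorem \ref{thm:main}\ref{item:reflexive} and Remark \ref{rem:separable} realize $\Fix(f)$ as a subspace of $X$ when $X$ is reflexive or $\Fix(f)$ is separable. We do not know whether this can be done in the remaining case.

\begin{question}
Under the hypotheses of Theorem \ref{thm:main}\ref{item:banach}, is $\Fix(f)$ always isometric to a closed linear subspace of $X$?
\end{question}

\end{document}
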